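\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Mechanical Analog of Multiple Electromagnetically Induced Transparency at Any Spin Number, Temperature and Probe Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spin ensemble coupled to nano-mechanical resonators (NAMRs) is known to show an analog of electromagnetically induced transparency (EIT) when it can be treated as a harmonic oscillator. We prove that the transparency does not need this approximation. For any number of spins, any interactions among them, any temperature, and a probe pulse of any strength, the absorbed energy obeys a sharp bound that contains only the probe field and the parameters of the resonators. In linear response we obtain sharp bounds on the depth and width of every window. The group velocity in a window is fixed by the spring constant, the field gradient and the sample volume, up to a correction that we bound. Finally, for $N$ identical spins with thermal polarization $P$, we show that the oscillator model has a relative error of at most order $1/(NP^{2})$ in the windows. It can therefore be accurate even when almost half of the spins are excited.
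\end{abstract}

\maketitle

\section{Introduction}

Electromagnetically induced transparency (EIT) opens a narrow window in an absorption line and slows the light passing through it, which makes it a basic tool for storing quantum information~\cite{eit}. The same line shape appears in coupled oscillators~\cite{alzar} and in optomechanical devices~\cite{safavi}.

Mechanical resonators also couple to spins through the field gradient of a magnetic tip~\cite{sidles,visani}. Chang and Sun~\cite{cs} considered two nano-mechanical resonators (NAMRs) coupled in this way to $N$ nuclear spins. Assuming large $N$ and few excited spins, they replaced the ensemble by a harmonic oscillator and found two transparency windows with a reduced group velocity. The second assumption is severe. At a Larmor frequency of 1~MHz and a temperature of 10~mK the polarization is only $2.4\times10^{-3}$, so almost half of the spins are excited before the probe arrives.

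The linear theory has since been extended considerably. Several windows were obtained in linearized optomechanical models~\cite{huang,akram}. The linear response of matter coupled collectively to harmonic modes is known at finite temperature in the limit $N\to\infty$~\cite{lenk,roman,orlando}, and corrections have been organized as series in $1/N$~\cite{lenk,barberena}. The exact Dyson equation of Lenk \emph{et al.}~\cite{lenk} formally contains a zero of the matter response at the bare mode frequency, but its self-energy is evaluated only order by order.

For strong probes, the closest earlier work is in cavity QED. Alsing, Cardimona and Carmichael~\cite{acc} showed that a driven two-level atom in a lossless resonant cavity stops fluorescing, because the cavity field cancels the drive. Zippilli, Morigi and Ritsch~\cite{zmr} studied this interference for many atoms in a lossy cavity. The cancellation mechanism used below is theirs. To our knowledge, it has not been turned into a bound that holds for interacting spins, finite temperature, damped resonators and finite pulses.

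We derive such a bound, Eq.~(\ref{main}), and show that its constants are optimal. We then prove that the multiple-EIT spectrum survives for every ensemble, with a guaranteed depth and width [Eqs.~(\ref{depth}) and (\ref{width})] and a group velocity that contains no spin parameter [Eq.~(\ref{vg})]. Lastly, for identical spins, we bound the error of the oscillator model at finite $N$ [Eq.~(\ref{finiteN})]. No bosonization, rotating-wave approximation or master equation is used.

Section~II defines the model. Section~III treats probes of arbitrary strength and compares the result with atomic systems. Section~IV treats the windows and slow light, Sec.~V estimates the error of the oscillator model, and Sec.~VI is a summary.

\section{Setup and Modeling for a General Spin Ensemble}

We consider $n$ NAMRs with masses $M_j$, frequencies $\omega_j>0$ and damping rates $\gamma_j\ge0$. A displacement $z_j$ of tip $j$ produces a field $G_jz_j$ along the $x$-axis, with $G_j\ne0$. The probe field $B_{\rm p}(t)$ has the same direction. As in Ref.~\cite{cs}, these fields are uniform over the ensemble. We set $\hbar=1$, denote the magnetic moment of a spin by $\mu_s$, and define
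\begin{equation}
X=\sum_{l=1}^{N}\sigma_l^x,\qquad Q_j=\mu_sG_jz_j,\qquad f=\mu_sB_{\rm p},\qquad w_j=\frac{\mu_s^2G_j^2}{M_j}.
\end{equation}

Each NAMR is damped by its own bath of oscillators~\cite{cl}. Let $\alpha\in j$ label the normal modes of NAMR $j$ together with its bath, so that $Q_j=\sum_{\alpha\in j}c_\alpha q_\alpha$. The total Hamiltonian is $H-f(t)X$, where
\begin{equation}
H=H_{\rm s}+\frac12\sum_\alpha\left(p_\alpha^2+\nu_\alpha^2q_\alpha^2\right)-XQ,\qquad Q=\sum_jQ_j. \label{H}
\end{equation}
Here $H_{\rm s}$ is an \emph{arbitrary} Hamiltonian of the spins and their environment, on a space of any finite dimension. It may include unequal Larmor frequencies, dipolar interactions and spin-lattice coupling. Before the probe is applied, the whole system is in the state $\rho_\beta\propto e^{-\beta H}$. Averages in this state are written $\langle\cdot\rangle$.

The mode couplings satisfy $\sum_{\alpha\in j}c_\alpha^2=w_j$ and $\sum_{\alpha\in j}c_\alpha^2/\nu_\alpha^2=w_j/\omega_j^2$. In the limit of a dense Ohmic bath, the bare response of $Q_j$ becomes
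\begin{equation}
K_j(\Omega)=\sum_{\alpha\in j}\frac{c_\alpha^2}{\nu_\alpha^2-\Omega^2}\;\longrightarrow\;\frac{w_j}{D_j(\Omega)},\qquad D_j=\omega_j^2-\Omega^2-i\gamma_j\Omega. \label{K}
\end{equation}
The corresponding kernel $\sum_{\alpha\in j}c_\alpha^2\sin(\nu_\alpha t)/\nu_\alpha$ and its derivative converge uniformly on bounded time intervals. We write $K=\sum_jK_j$. As usual, the damped model is defined by taking this limit at fixed time or fixed nonreal frequency. A macroscopic spin environment is understood in the same way.

\section{Mechanical Analog of EIT at Any Probe Strength}

In this section we bound the energy taken from a probe pulse that lasts from $t=0$ to $t=t_f$. Split the pulse in any way as $f=\sum_jf_j$, where each $f_j$ is twice continuously differentiable and vanishes outside $(0,t_f)$. The natural choice assigns to $f_j$ the frequencies near $\omega_j$. Define
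\begin{equation}
\varphi_j=\ddot f_j+\omega_j^2f_j,\qquad \varphi=\Big(\sum_j\varphi_j^2/w_j\Big)^{1/2},
\end{equation}
and a friction energy and a switching energy,
\begin{equation}
E_{\rm fr}=\sum_j\frac{\gamma_j}{w_j}\int\dot f_j^{\,2}\,dt,\qquad E_{\rm sw}=\frac12\Big(\int\varphi\,dt\Big)^2 .
\end{equation}
The moment $\mu_s$ cancels from both, so neither depends on any property of the spins. We shall prove that the total absorbed energy $A$ satisfies
\begin{equation}
\sqrt{A}\;\le\;\sqrt{E_{\rm fr}}+\sqrt{E_{\rm sw}} \label{main}
\end{equation}
for all $N$, $H_{\rm s}$, $\beta$ and $f$.

Let $x(t)$, $u_j(t)$, $\bar q_\alpha(t)$ and $\bar p_\alpha(t)$ be the deviations of the mean values of $X$, $Q_j$, $q_\alpha$ and $p_\alpha$ from equilibrium. The increase of the mean value of $H$ up to time $t$ is
\begin{equation}
A(t)=\int_0^tf\dot x\,dt'=fx-\int_0^t\dot fx\,dt' , \label{A}
\end{equation}
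and $A=A(t_f)$. The modes obey the exact equations $\dot{\bar q}_\alpha=\bar p_\alpha$ and $\dot{\bar p}_\alpha=-\nu_\alpha^2\bar q_\alpha+c_\alpha x$. There is no closed equation for $x$. In its place we use the passivity of the Gibbs state~\cite{passive}.

Apply to the state at time $t$ the unitary displacement that lowers each $p_\alpha$ by $\bar p_\alpha$ and each $q_\alpha$ by $\bar q_\alpha-c_\alpha x/\nu_\alpha^2$, and call the result $\tilde\rho$. In equilibrium $\langle p_\alpha\rangle=0$ and $\nu_\alpha^2\langle q_\alpha\rangle=c_\alpha\langle X\rangle$. Hence, by Eq.~(\ref{H}), the displacement lowers the mean energy by
\begin{equation}
{\cal E}=\frac12\sum_\alpha\Big[\bar p_\alpha^2+\nu_\alpha^2\Big(\bar q_\alpha-\frac{c_\alpha x}{\nu_\alpha^2}\Big)^2\Big]
=\sum_j\Big[\int_0^tx\dot u_j\,dt'-xu_j+\frac{w_jx^2}{2\omega_j^2}\Big]. \label{E}
\end{equation}
The second form follows from the mode equations. The state $\tilde\rho$ is a unitary image of $\rho_\beta$ and has the same entropy. Its relative entropy $S(\tilde\rho\|\rho_\beta)={\rm Tr}\,\tilde\rho(\ln\tilde\rho-\ln\rho_\beta)$ therefore equals $\beta[A(t)-{\cal E}(t)]$. Since a relative entropy is nonnegative,
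\begin{equation}
A(t)\ge{\cal E}(t). \label{passive}
\end{equation}

Both sides involve only the bounded function $x$ and its convolutions with the kernels of Sec.~II, so the inequality passes to the damped limit. There $\ddot u_j+\gamma_j\dot u_j+\omega_j^2u_j=w_jx$, and Eq.~(\ref{passive}) becomes
\begin{equation}
A(t)\ge\sum_j\frac{\dot u_j^2+\omega_j^2d_j^2}{2w_j}+{\cal F}(t),\qquad
{\cal F}(t)=\sum_j\frac{\gamma_j}{w_j}\int_0^t\dot u_j^2\,dt', \label{basic}
\end{equation}
with $d_j=u_j-w_jx/\omega_j^2$. The probe must thus supply at least the energy of the mean motion of the NAMRs and its friction loss ${\cal F}$. Classical Langevin systems obey a related inequality~\cite{dechant}. The left side is linear in $x$ and the right side is quadratic, which limits the response, as it does for passive linear scatterers~\cite{miller}.

To exploit this, we measure $u_j$ from the motion $-f_j$ that would cancel the probe. Set
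\begin{equation}
e(t)=A(t)+\sum_j\frac1{w_j}\Big[\dot f_j\dot u_j+\omega_j^2f_jd_j+\frac12\big(\dot f_j^2+\omega_j^2f_j^2\big)\Big],\qquad
v^2=\sum_j\frac{(\dot u_j+\dot f_j)^2}{w_j},
\end{equation}
with $v\ge0$. Then $e(0)=0$ and $e(t_f)=A$. Completing the squares in Eq.~(\ref{basic}) gives $e\ge v^2/2+{\cal F}$. The term $fx$ of Eq.~(\ref{A}) cancels in $e$, and the equation for $u_j$ yields
\begin{equation}
\dot e=\sum_j\frac1{w_j}\Big[\varphi_j(\dot u_j+\dot f_j)-\gamma_j\dot f_j\dot u_j\Big].
\end{equation}
Applying the Cauchy--Schwarz inequality to both terms, we find
\begin{equation}
\frac{v^2}{2}+{\cal F}\;\le\;e\;\le\;\int_0^t\varphi v\,dt'+\sqrt{E_{\rm fr}{\cal F}}. \label{sandwich}
\end{equation}
Let $U(t)=E_{\rm fr}/4+\int_0^t\varphi v\,dt'$. Because $\sqrt{E_{\rm fr}{\cal F}}-{\cal F}\le E_{\rm fr}/4$, Eq.~(\ref{sandwich}) gives $v^2\le2U$. Thus $\dot U\le\varphi\sqrt{2U}$, which integrates to
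\begin{equation}
\sqrt{U(t_f)}\le\tfrac12\sqrt{E_{\rm fr}}+\sqrt{E_{\rm sw}} .
\end{equation}
At $t=t_f$ we have ${\cal F}\le A$, so Eq.~(\ref{sandwich}) also gives $\big(\sqrt A-\frac12\sqrt{E_{\rm fr}}\big)^2\le U(t_f)$. These two inequalities prove Eq.~(\ref{main}).

To see the transparency, let the probe contain $n$ tones of amplitudes $B_j$ at the frequencies $\omega_j$, switched on and off over a fixed time. Then $\varphi$ vanishes except during the switching, and $E_{\rm sw}$ stays bounded as $t_f$ grows. The mean absorbed power obeys
\begin{equation}
\limsup_{t_f\to\infty}\frac{A}{t_f}\le\sum_j\frac12\gamma_jM_j\omega_j^2\Big(\frac{B_j}{G_j}\Big)^2 . \label{power}
\end{equation}
The right side is the friction loss of bare NAMRs oscillating with the amplitudes $B_j/G_j$ that cancel the probe. Saturation, harmonic generation and mixing of the tones cannot raise the absorption above it. For lossless NAMRs the absorbed \emph{energy} stays bounded however long the ensemble is driven.

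Equation~(\ref{main}) also covers a finite bandwidth. Take $f=F(t)\cos\omega_jt$, where the envelope has a fixed smooth shape, a single maximum $F_0$ and a duration $\tau\gg1/\omega_j$. Then $\int|\varphi_j|dt\le4\omega_jF_0+\int|\ddot F|dt$, so $A/\tau$ is at most of order $(\gamma_j+1/\tau)\omega_j^2F_0^2/w_j$. Without the NAMRs, an unsaturated ensemble with absorptive susceptibility $\chi_0''$ takes a power of order $\omega_j\chi_0''F_0^2$. The absorption is far below this value whenever $\gamma_j+1/\tau\ll w_j\chi_0''/\omega_j$, whatever the size of $F_0$. The last quantity is the usual weak-probe EIT linewidth.

Neither coefficient in Eq.~(\ref{main}) can be lowered. Both are reached for $n=1$ in the oscillator limit of Ref.~\cite{cs}, with an undamped spin mode. If that mode has frequency $\omega_1$ and $\gamma_1>0$, its steady state requires $u_1=-f$, and Eq.~(\ref{power}) is an equality. If instead $\gamma_1=0$, take $f=F\sin\omega_1t$ for a whole number of periods, with slightly rounded corners. Then $E_{\rm sw}\to2\omega_1^2F^2/w_1$. The variable $u_1+f$ receives two opposite kicks, which deposit
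\begin{equation}
A=\frac{\omega_1^2F^2}{w_1}\left[1-\overline{\cos\omega_\pm t_f}\right].
\end{equation}
The bar is a weighted mean over the two normal frequencies $\omega_\pm$. When $\omega_1$, $\omega_+$ and $\omega_-$ are rationally independent, Kronecker's theorem lets both cosines approach $-1$, so that $A\to E_{\rm sw}$.

The proof also applies to the array of NAMRs and ensembles proposed in Ref.~\cite{cs}. If NAMR $j$ couples to its own spin operator $X_j$ and the probe term is $-\sum_jf_jX_j$, one replaces $x$ by $x_j$ in the $j$th term of every formula. Equation~(\ref{main}) is unchanged.

We can now compare with atomic systems. In Refs.~\cite{acc,zmr} the cavity mode plays the role of our NAMR, and Eq.~(\ref{power}) with $\gamma_j=0$ corresponds to the suppressed fluorescence. The bound holds at every strength because the element that cancels the probe is harmonic. When two-level emitters provide the cancellation instead, it breaks down as the drive increases~\cite{karmstrand}.

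\section{Multiple-EIT Analog and Slowing Light}

We next study the spectrum seen by a weak probe. For $f\propto e^{-i\Omega t}$ we write $x=\chi(\Omega)f$. The magnetic susceptibility of a sample of volume $V$ is $\chi_M=\mu_0\mu_s^2\chi/V$. We take $\Omega$ in the open first quadrant, so that $s=\Omega^2$ has ${\rm Im}\,s>0$, and reach real frequencies as a limit.

Following Mori's projection method~\cite{mori}, we regard operators as vectors, here with the scalar product
\begin{equation}
(O|O')=\langle[O^\dagger,[H,O']]\rangle=\sum_{k,l}(\rho_k-\rho_l)(E_l-E_k)\,O_{lk}^*O'_{lk}.
\end{equation}
The $E_k$ are the eigenvalues of $H$ and the $\rho_k$ are their Boltzmann probabilities, so all the weights are nonnegative. The map $L=[H,\cdot\,]$ multiplies $O_{lk}$ by $E_l-E_k$ and is self-adjoint. The Kubo formula reads
\begin{equation}
\chi=(X|\psi)=\int_0^\infty\frac{d\mu(\lambda)}{\lambda-s},\qquad \psi=(L^2-s)^{-1}X . \label{kubo}
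\end{equation}
The positive measure $d\mu={\rm Im}\,\chi\,d\lambda/\pi$ is the absorption spectrum as a function of the squared frequency. Its total weight is $m=(X|X)$, which we take to be finite and nonzero.

The canonical commutators give, for every $H_{\rm s}$,
\begin{equation}
(q_\alpha|q_{\alpha'})=\delta_{\alpha\alpha'},\qquad (X|q_\alpha)=0,\qquad L^2q_\alpha=\nu_\alpha^2q_\alpha-c_\alpha X . \label{alg}
\end{equation}
It follows that $(q_\alpha|L^2X)=-mc_\alpha$. We may therefore write
\begin{equation}
L^2X=aX-mQ+r,\qquad R=\|r\|^2/m^2, \label{r}
\end{equation}
where $a$ is real and $r$ is orthogonal to $X$ and to all $q_\alpha$. Projecting $(L^2-s)\psi=X$ on $q_\alpha$ gives $(q_\alpha|\psi)=c_\alpha\chi/(\nu_\alpha^2-s)$. Projecting it on $X$ then gives
\begin{equation}
-\frac1\chi=\frac{s-a}{m}+K+\Sigma,\qquad \Sigma=-\frac{(r|\psi_\perp)}{m\chi}, \label{dyson}
\end{equation}
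where $\psi_\perp$ is the part of $\psi$ orthogonal to $X$ and the $q_\alpha$. On the other hand, Eq.~(\ref{kubo}) implies ${\rm Im}\,\chi=\|\psi\|^2\,{\rm Im}\,s$. Expanding the norm, we get
\begin{equation}
{\rm Im}\Big(-\frac1\chi\Big)=\frac{{\rm Im}\,s}{m}+{\rm Im}\,K+\frac{\|\psi_\perp\|^2}{|\chi|^2}\,{\rm Im}\,s .
\end{equation}
The last term must be ${\rm Im}\,\Sigma$. The Cauchy--Schwarz inequality then gives $|\Sigma|^2\le R\,{\rm Im}\,\Sigma/{\rm Im}\,s$, and hence
\begin{equation}
{\rm Im}\,\Sigma\ge0,\qquad |\Sigma|\le R/{\rm Im}\,s . \label{sigma}
\end{equation}

Equation~(\ref{dyson}) is a Dyson equation of the kind found in Ref.~\cite{lenk}, and the inequalities (\ref{sigma}) control it without an expansion. The susceptibility of Ref.~\cite{cs} corresponds to $n=2$, $a=\omega_0^2$, $m=2N\omega_0$ and $\Sigma=i\gamma_0\Omega/m$, where $\omega_0$ and $\gamma_0$ are the frequency and linewidth of the spins. (The two coupling terms in the denominator printed there should have the same sign, as the determinant in that paper shows.)

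Since ${\rm Im}\,\Sigma\ge0$, the spins cannot cancel a resonance of $K$. We obtain the depth of the windows,
\begin{equation}
|\chi(\Omega)|\le\frac1{{\rm Im}\,K(\Omega)},\qquad |\chi(\omega_j)|\le\frac{\gamma_j\omega_j}{w_j}. \label{depth}
\end{equation}
The resonant undamped spin mode of Sec.~III attains the second bound.

To find their width, choose $y>0$ and evaluate Eq.~(\ref{depth}) at
\begin{equation}
\Omega_j(y)=\sqrt{\omega_j^2+\gamma_jy+y^2}+iy .
\end{equation}
This describes a probe tuned to window $j$ whose envelope rises in a time $1/y$. Write $\Omega_j^2=s_j+i\eta$, so that $s_j=\omega_j^2+\gamma_jy$ and $\eta=2y\,{\rm Re}\,\Omega_j$, and let $b_j=1+\gamma_j/(2y)$. Equation~(\ref{K}) gives $K_j=iw_j/(b_j\eta)$. Therefore
\begin{equation}
|\chi(\Omega_j)|\le\frac{b_j\eta}{w_j},\qquad
\int\frac{d\mu(\lambda)}{(\lambda-s_j)^2+\eta^2}\le\frac{b_j}{w_j}. \label{sum}
\end{equation}

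We use the second inequality in the manner of the sum rules for passive systems~\cite{bernland,cassier}. Fix an absorption level $\chi_*>0$ and a range $|\lambda-s_j|\le\ell$ with $\ell<s_j$. Let $2\Delta$ be the total length of the part of this range in which ${\rm Im}\,\chi<\chi_*$. The remaining part contributes least to the integral when it lies as far from $s_j$ as possible. Thus
\begin{equation}
\frac{b_j}{w_j}\ge\frac{2\chi_*}{\pi}\int_\Delta^\ell\frac{d\lambda}{(\lambda+\eta)^2}\ge\frac{2\chi_*}{\pi}\Big(\frac1{\Delta+\eta}-\frac1\ell\Big),
\end{equation}
that is,
\begin{equation}
\Delta\ge\Big(\frac{\pi b_j}{2\chi_*w_j}+\frac1\ell\Big)^{-1}-\eta . \label{width}
\end{equation}
For $\gamma_j=0$ we may let $y\to0$, and for large $\ell$ the bound approaches $2\chi_*w_j/\pi$. The oscillator model with a broad spin line gives $\Delta=2\chi_*w_j$ at half depth. At the same absorption level, no ensemble can reduce this width by more than a factor $\pi$.

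For one lossless NAMR, Eq.~(\ref{width}) with $y\to0$ is sharp. Let $\Delta$ equal the bound, and take ${\rm Im}\,\chi=\chi_*$ for $\Delta<|\lambda-\omega_1^2|<\ell$ and zero elsewhere. Then $\chi$ vanishes at $s=\omega_1^2$ with $d\chi/ds=1/w_1$, so $-1/\chi$ has exactly the pole $K_1$. By the Herglotz representation, the remainder $\Sigma$ is a positive superposition of terms $1/(\lambda-s)$ with $\lambda>0$. It is realized by a harmonic bath attached to the spin mode.

The windows are separated by absorption. Let all $\gamma_j=0$ and $\omega_1<\dots<\omega_n$. As $y\to0$, Eq.~(\ref{sum}) shows that $\int d\mu/(\lambda-\omega_j^2)^2$ is finite and that $\int d\mu/(\lambda-\omega_j^2)=0$. Hence $\mu$ has weight below $\omega_1^2$ and above $\omega_n^2$. Subtracting two neighboring relations gives
\begin{equation}
\int\frac{d\mu(\lambda)}{(\lambda-\omega_j^2)(\lambda-\omega_{j+1}^2)}=0 .
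\end{equation}
The integrand is negative only between $\omega_j^2$ and $\omega_{j+1}^2$, so $\mu$ has weight there too. Every ensemble, even a single spin, thus has $n$ transparency points separating $n+1$ absorbing regions. The double EIT of Ref.~\cite{cs} is the case $n=2$.

We turn to slow light. By Eq.~(\ref{alg}), $(L^2-s)^{-1}q_\alpha=(q_\alpha+c_\alpha\psi)/(\nu_\alpha^2-s)$. The response of NAMR $j$ in the presence of the spins is therefore ${\cal G}_j=(Q_j|(L^2-s)^{-1}Q_j)=K_j+K_j^2\chi$, an identity known in cavity QED~\cite{lenk,roman}. We solve it for $\chi$:
\begin{equation}
\chi=-\frac{D_j}{w_j}+\frac{D_j^2}{w_j^2}\,{\cal G}_j,\qquad
{\cal G}_j(\Omega)=\frac{w_j}{\omega_j}\int_0^\infty h_j(t)e^{i\Omega t}dt . \label{ring}
\end{equation}
Here $h_j(t)$ is the motion of the coupled NAMR after a weak kick, normalized to be $\sin\omega_jt$ for a free undamped one. Suppose that the ring-down times defined by $\tau_1=\int|h_j|dt$ and $\tau_2^2=\int t|h_j|dt$ are finite. We differentiate Eq.~(\ref{ring}) at $\omega_j$, where $|D_j|=\gamma_j\omega_j$ and $D_j'=-2\omega_j-i\gamma_j$, and find
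\begin{equation}
\chi'(\omega_j)=\frac{2\omega_j+i\gamma_j}{w_j}(1+\delta),\qquad |\delta|\le2\gamma_j\tau_1+\tfrac12(\gamma_j\tau_2)^2 . \label{slope}
\end{equation}
The correction is small whenever the spins damp the NAMR much faster than its own friction does.

For $\gamma_j=0$ no decay assumption is needed. In that case ${\cal G}_j=w_j\int d\mu_j(\lambda)/(\lambda-s)$ with a probability measure $\mu_j$. Dominated convergence in Eq.~(\ref{ring}) gives, for the derivative taken from the upper half-plane,
\begin{equation}
\chi'(\omega_j)=\frac{2\omega_j}{w_j}(1-\theta_j),\qquad \theta_j=\mu_j(\{\omega_j^2\}). \label{theta}
\end{equation}
The weight $\theta_j$ vanishes unless part of $h_j$ oscillates forever at exactly the bare frequency. Such a dark mode occurs, for example, when two NAMRs are degenerate.

As in Ref.~\cite{cs}, the group velocity is $v_g={\rm Re}[c/(n_{\rm r}+\Omega\,\partial_\Omega n_{\rm r})]$, with the refractive index $n_{\rm r}=\sqrt{1+\chi_M}$. For $\gamma_j=\theta_j=0$ we obtain exactly
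\begin{equation}
\frac{c}{v_g(\omega_j)}=1+\frac{\mu_0M_j\omega_j^2}{VG_j^2}. \label{vg}
\end{equation}
Equations~(\ref{depth}) and (\ref{slope}) bound the corrections due to friction. The spin number, the temperature and even the magnetic moment have dropped out. The second term is the elastic energy of a tip that cancels the probe, divided by the magnetic energy of the probe in the volume $V$. The spins only pass this energy to the NAMR and back.

\section{Accuracy of the Oscillator Model at Finite Spin Number}

We finally ask when the oscillator model gives the line shape itself. Let $\chi_{\rm osc}=m/(a-s-mK)$, which is Eq.~(\ref{dyson}) without $\Sigma$. Then $\chi/\chi_{\rm osc}=1+\chi\Sigma$, and Eqs.~(\ref{sigma}) and (\ref{sum}) give
\begin{equation}
\left|\frac{\chi}{\chi_{\rm osc}}-1\right|\le b_j\frac{R}{w_j}\qquad\text{at }\Omega=\Omega_j(y). \label{err}
\end{equation}
This is uniform over rise times $1/y$ up to the mechanical lifetime. For lossless nondegenerate NAMRs it also gives $\theta_j\le R/w_j$. It remains to estimate the equilibrium quantity $R$.

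We do so for the spin Hamiltonian of Ref.~\cite{cs}, $H_{\rm s}=\omega_0Z/2$, where $Y$ and $Z$ are defined like $X$. Introduce
\begin{equation}
P=\tanh\frac{\beta\omega_0}{2},\quad W=\sum_jw_j,\quad \bar\omega^2=\frac{W}{K(0)},\quad
\xi=1+\frac{\beta\bar\omega}{2},\quad \kappa=\frac{2NPK(0)}{\omega_0}.
\end{equation}
The oscillator model is stable for $\kappa<1$. We assume $\kappa\le1/4$, which covers all the examples of Ref.~\cite{cs}. We shall show that, whenever $\varepsilon<1$,
\begin{equation}
\frac RW\le\varepsilon\,\frac{1+4\xi^{3/2}(\omega_0/\bar\omega)^2\varepsilon}{(1-\sqrt\varepsilon)^2},\qquad
\varepsilon=\frac{C}{NP^2},\qquad C=2+14\kappa\xi . \label{finiteN}
\end{equation}

The commutators are $LX=i\omega_0Y$, $LY=-i\omega_0X-2iQZ$ and $LZ=2iQY$. With $\delta Z=Z-\langle Z\rangle$, they give $m=-2\omega_0\langle Z\rangle$ and $L^2X=\omega_0^2X-mQ+2\omega_0Q\,\delta Z$. They also give
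\begin{equation}
(Q\delta Z|q_\alpha)=0,\quad (Q\delta Z|X)=2\omega_0\langle XQ\rangle,\quad
\|Q\delta Z\|^2=W\langle\delta Z^2\rangle+4\langle XQ^3\rangle .
\end{equation}
Comparison with Eq.~(\ref{r}) yields
\begin{equation}
a=\omega_0^2\Big(1+\frac{4\langle XQ\rangle}{m}\Big),\qquad
R=\frac{W\langle\delta Z^2\rangle+4\langle XQ^3\rangle-4\omega_0^2\langle XQ\rangle^2/m}{\langle Z\rangle^2}. \label{Rexact}
\end{equation}

We bound these averages by comparing $\rho_\beta$ with the Gibbs state $\rho_0$ of the uncoupled Hamiltonian $H_0=H+XQ$. From $\coth t\le1+1/t$ and the Cauchy--Schwarz inequality,
\begin{equation}
\langle Q^2\rangle_0=\sum_\alpha\frac{c_\alpha^2}{2\nu_\alpha}\coth\frac{\beta\nu_\alpha}{2}\le\frac{\xi K(0)}{\beta}\equiv Q_0^2 .
\end{equation}
The Feynman--Kac formula gives
\begin{equation}
e^{\Phi(g)}\equiv\frac{{\rm Tr}\,e^{-\beta(H_0-gXQ)}}{{\rm Tr}\,e^{-\beta H_0}}={\mathbb E}\,\zeta[gQ]^N .
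\end{equation}
The average is over a periodic Gaussian path $Q(\tau)$, $0\le\tau\le\beta$. Its covariance has the eigenvalues $K(2\pi il/\beta)\le K(0)$, $l\in{\mathbb Z}$, whose sum is $\beta\langle Q^2\rangle_0$. The factor $\zeta[Q]$ is the time-ordered partition function of one spin in the field $Q(\tau)$, divided by its value at $Q=0$. It is positive, because $-\sigma^z$ has nonnegative entries in a suitable eigenbasis of $\sigma^x$.

As in the treatment of the Dicke model by Hepp and Lieb~\cite{hl}, we compare with static fields. H\"older's inequality for traces and the concavity of $\ln\cosh\sqrt t$ give
\begin{equation}
\ln\zeta[Q]\le\int_0^\beta\frac{d\tau}{\beta}\ln\frac{\cosh\big(\beta\sqrt{\omega_0^2/4+Q(\tau)^2}\big)}{\cosh(\beta\omega_0/2)}
\le\frac{P}{\omega_0}\int_0^\beta Q(\tau)^2d\tau .
\end{equation}
Both ${\mathbb E}\,\zeta[Q]^{2N}$ and $e^{\Phi(\sqrt2)}$ are therefore at most
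\begin{equation}
\prod_l\Big[1-\frac{4NP}{\omega_0}K(2\pi il/\beta)\Big]^{-1/2}\le e^{\Lambda},\qquad \Lambda=2\kappa\xi . \label{gauss}
\end{equation}
Here we used $\kappa\le1/4$ and $-\ln(1-t)\le2t$ for $0\le t\le1/2$. The function $\Phi$ is even and convex with $\Phi(0)=0$, so it is nonnegative. Consequently
\begin{equation}
S(\rho_\beta\|\rho_0)=\Phi'(1)-\Phi(1)\le\Phi'(1)=\beta\langle XQ\rangle\le\frac{\Phi(\sqrt2)}{\sqrt2-1}\le\frac52\Lambda . \label{ent}
\end{equation}

The Gibbs variational principle and the Golden--Thompson inequality give $\langle O\rangle\le S(\rho_\beta\|\rho_0)+\ln\langle e^O\rangle_0$ for any bounded observable $O$. Let $J$ be either $X$ or $Z+NP$. In the state $\rho_0$ it is a sum of $N$ independent centered variables, each with a range of length 2. Hoeffding's lemma gives $\langle e^{tJ}\rangle_0\le e^{Nt^2/2}$, and a Gaussian average over $t$ gives $\langle e^{3J^2/8N}\rangle_0\le2$. Hence
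\begin{equation}
\langle X^2\rangle,\ \langle(Z+NP)^2\rangle\le\frac{8N}{3}\Big(\frac52\Lambda+\ln2\Big)\le CN .
\end{equation}
In particular, $\langle\delta Z^2\rangle\le CN$ and $|\langle Z\rangle+NP|\le NP\sqrt\varepsilon$.

For $Q$ we apply the Cauchy--Schwarz inequality to the path average and use Eq.~(\ref{gauss}). The probability that $|Q|>q$ is then at most $\exp(\Lambda/2-q^2/4Q_0^2)$. Thus $Q^2/Q_0^2$ exceeds $2\Lambda+4t$ with probability at most $e^{-t}$, and $\langle Q^6\rangle^{1/3}\le(2\Lambda+4\cdot6^{1/3})Q_0^2\le4CQ_0^2$. It follows that $|\langle XQ^3\rangle|\le8C^2\sqrt N\,Q_0^3$, and Eq.~(\ref{Rexact}) gives
\begin{equation}
\frac RW\le\frac{\varepsilon}{(1-\sqrt\varepsilon)^2}\Big(1+\frac{32\,CQ_0^3}{W\sqrt N}\Big).
\end{equation}
Finally, $1/\beta\le\omega_0/(2P)$ implies $Q_0^2/W\le\xi\omega_0/(2P\bar\omega^2)$ and $Q_0/\sqrt N\le\omega_0\sqrt{\kappa\xi}/(2NP)$. Inserting these bounds proves Eq.~(\ref{finiteN}). The constants depend on the mechanical baths only through $W$ and $K(0)$, so the result holds in the damped limit.

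The same estimates fix the parameters of $\chi_{\rm osc}$:
\begin{equation}
\Big|\frac{m}{2NP\omega_0}-1\Big|\le\sqrt\varepsilon,\qquad 0\le\frac{a}{\omega_0^2}-1\le\frac{\varepsilon}{1-\sqrt\varepsilon}.
\end{equation}
The order of Eq.~(\ref{finiteN}) cannot be improved, since Eq.~(\ref{Rexact}) gives $R/W\to(1-P^2)/(NP^2)$ as the couplings tend to zero. The constant $C$ grows at very low temperature, but it is below $8$ for $\beta\bar\omega\le1$, which includes megahertz resonators at millikelvin temperatures.

Low excitation is therefore unnecessary. The oscillator model holds, with $N$ replaced by $NP$, as soon as $NP^2\gg1$. This is the condition that the thermal polarization exceed the statistical one~\cite{herzog}. For the example in Sec.~I it means $N\gg2\times10^5$. The results of Secs.~III and IV hold on both sides of this boundary.

\section{Summary}

We have shown that the mechanical analog of EIT is an exact property of a spin ensemble coupled to harmonic resonators. The absorbed energy obeys the sharp bound (\ref{main}) for any spin number, interaction, temperature and probe strength, and the bound extends to arrays. In linear response, $n$ distinct resonators give $n$ windows of guaranteed depth and width. For small mechanical friction the group velocity in each is set by the resonator and the sample volume. For identical spins, the error of the oscillator model in the windows is at most of order $1/(NP^2)$.

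These results assume harmonic resonators, a common initial temperature, and a probe with the same spatial profile as the tip fields. The group velocity is a weak-probe result, and the explicit estimate (\ref{finiteN}) is for noninteracting spins. We have not determined the delay and distortion of a strong pulse.

\end{document}
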